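\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{mathptmx}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\da}{{\downarrow}}
\newcommand{\w}{\omega}
\newcommand{\cero}{\mathbf{0}}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Incomplete uniform almost everywhere domination]{A short
construction of an incomplete uniformly almost everywhere dominating
degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Cholak, Greenberg and Miller proved that some incomplete c.e.\ degree
  is uniformly almost everywhere dominating. We give a short, direct
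  proof. The dominating function is the limit of a single two-case
  recursion, and the verification rests on the limit lemma and the
  Borel--Cantelli lemma. The proof needs no tree of strategies, no
  guessing of measures, no pseudo-jump inversion and no algorithmic
  randomness.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Domination}

The rate of growth of a function is closely tied to its Turing degree.
Say that $f\colon\w\to\w$ \emph{dominates} $h\colon\w\to\w$ if
$f(n)\ge h(n)$ for all but finitely many $n$. By a theorem of Martin
\cite{Martin}, the high degrees are exactly those that compute a function
dominating every computable function. Dobrinen and Simpson \cite{DS} were
led to a measure-theoretic version of this property by their work on the
reverse mathematics of the Lebesgue measure $\mu$ on $2^\w$.

\begin{definition}
  A function $f$ is \emph{uniformly almost everywhere (a.e.)\ dominating}
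  if, for $\mu$-almost every $Z\in 2^\w$, it dominates all total functions
  computable from $Z$. A Turing degree is uniformly a.e.\ dominating if it
  computes such a function.
\end{definition}

These degrees are high, by Martin's theorem, and Kurtz \cite{Kurtz} showed
that $\cero'$ is one of them. Dobrinen and Simpson asked whether they are
just the high degrees, or just the degrees above $\cero'$. Binns,
Kjos-Hanssen, Lerman and Solomon \cite{BKLS} ruled out the first
possibility. The second is ruled out by the theorem that we reprove here.

\begin{thm}[Cholak, Greenberg and Miller \cite{CGM}]\label{thm:main}
  Some c.e.\ degree $\mathbf{a}<\cero'$ is uniformly a.e.\ dominating.
\end{thm}

\subsection{Earlier Proofs}

Two arguments appear in \cite{CGM}. One is a forcing construction, which
does not give a c.e.\ degree. The other is an infinite injury construction
on a tree. Half of its nodes guess the measure of the domain of a
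universal functional, and the other half use the guesses to decide which
computations they can afford to preserve.

The shortest later proof known to us goes through randomness; see Simpson
\cite{Simpson} for an exposition. It has three parts. Ku\v{c}era and
Terwijn \cite{KT} built a noncomputable c.e.\ set that is low for
Martin-L\"of randomness. Applying the pseudo-jump inversion theorem of
Jockusch and Shore \cite{JS} to their construction gives an incomplete
c.e.\ set $A$ such that every $A$-random set is $\emptyset'$-random.
Finally, Kjos-Hanssen, Miller and Solomon \cite{KMS} proved that every set
with this last property has uniformly a.e.\ dominating degree, by an
argument that in turn draws on \cite{KH}, \cite{Kurtz} and \cite{DS}.
Theorem~\ref{thm:main} has also been strengthened: the degree can be made
cappable (Barmpalias and Montalb\'an \cite{BMon}) or noncuppable
(Barmpalias and Morphett \cite{BMor}).

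Our proof uses none of these theorems, but it owes several ideas to them.
From \cite{CGM} we take the notation, and the plan of approximating $f$
from below while letting each requirement spoil domination on one interval
for a small set of oracles. The function that $f$ tries to copy is
essentially Kurtz's. Offering a requirement infinitely many witnesses, and
accepting one whose cost is at most $2^{-e}$, is the cost function method
that goes back to \cite{KT}; see \cite{NiesBook}. As in arguments by
pseudo-jump inversion, the set that witnesses incompleteness is only
$\Delta^0_2$, so a witness can be withdrawn. The closest construction that
we know is Nies's dual existence theorem \cite[Theorem~7.2]{NiesCost}. It
builds an incomplete c.e.\ set relative to which $\emptyset'$ obeys a
given cost function, and its incompleteness requirements also try many
starting points until one is cheap.

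What we add is a cost that measures the loss of domination directly. This
cost is computable, so nothing has to be guessed. It makes $f$ dominate
whether or not the incompleteness requirements are met, and domination
then implies that cheap witnesses exist. As a result the requirements need
not be ordered, initialized or otherwise coordinated.

\subsection{Notation and Conventions}

Let $\seq{\phi_e}_{e\in\w}$ list the Turing functionals, with oracles in
$\w^\w$. For a finite string $\sigma$, we write $\phi_e^\sigma(x)\da$ if
the computation halts within $|\sigma|$ steps and queries only numbers
below $|\sigma|$. The columns $\w^{[e]}=\{\seq{e,i}:i\in\w\}$ form a
computable partition of $\w$ into infinite sets.

As in \cite{CGM}, we combine the functionals into one by putting
$\Phi(0^e1Z;n)=\phi_e^Z(n)$ for $Z\in 2^\w$; on the oracle $0^\w$ it
diverges. Let $\dom\Phi$ be the set of $Z$ for which $\Phi(Z)$ is total.
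\emph{If $f$ dominates $\Phi(Z)$ for almost every $Z\in\dom\Phi$, then $f$
is uniformly a.e.\ dominating.} Indeed, the map $Z\mapsto 0^e1Z$
multiplies measure by $2^{-e-1}$, so for each $e$ the oracles $Z$ such
that $\phi_e^Z$ is total and not dominated by $f$ form a null set.

Let $D_n[s]$ be the set of $Z\in 2^\w$ such that, for every $m\le n$, the
computation $\Phi(Z;m)$ halts within $s$ steps, reads only $Z\uh s$, and
has output at most $s$. These clopen sets increase with $s$ and decrease
with $n$, and we can compute the rational measure of any Boolean
combination of finitely many of them. Put $D_n=\bigcup_s D_n[s]$, so that
$D_0\supseteq D_1\supseteq\cdots$ and $\bigcap_n D_n=\dom\Phi$. For
$h\in\w^\w$ and $x<r\le\infty$, put
\[
  D_{[x,r)}[h]=\bigcap_{x\le n<r}D_n[h(n)].
\]
Note that $Z\in D_n[h(n)]$ implies $\Phi(Z;n)\le h(n)$.

\section{A proof of Theorem~\ref{thm:main} via a cost function
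construction}\label{sec:proof}

We define a uniformly computable sequence of functions
$f_0\le f_1\le\cdots$ whose limit $f$ is uniformly a.e.\ dominating. From
the construction we will read off a set $B\le_T\emptyset'$ that meets, for
every $e$, the requirement
\[
  R_e\colon\quad \phi_e^f\ne B.
\]

\subsection{Domination Strategy}

Let $g_s(n)$ be the least $t$ such that
$\mu(D_n[s]\smallsetminus D_n[t])\le 2^{-n}$. This is computable and
nondecreasing in $s$. It is bounded by any $t$ with
$\mu(D_n\smallsetminus D_n[t])\le 2^{-n}$. Hence $g(n)=\lim_s g_s(n)$
exists, and
\begin{equation}\label{eq:g}
  \mu\big(D_n\smallsetminus D_n[g(n)]\big)\le 2^{-n}.
\end{equation}
The strategy is to let $f$ copy $g$ wherever no requirement objects.

\subsection{Incompleteness Strategy}

Suppose that $R_e$ sees a computation $\phi_e^{f_s\uh r}(x)\da=0$. It would
like to freeze $f$ on $[x,r)$ and count $x$ as a member of $B$. The oracles
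that may be harmed are those in $\dom\Phi\smallsetminus D_{[x,r)}[f_s]$.
We cannot compute the measure of this set. But by \eqref{eq:g}, the clopen
set $D_x[g(x)]$ covers $\dom\Phi$ up to measure $2^{-x}$. So we define the
\emph{cost} of $[x,r)$ at stage $s$ to be
\[
  c_s(x,r)=\mu\big(D_x[g_s(x)]\smallsetminus D_{[x,r)}[f_s]\big).
\]
An interval $[x,r)$ with $x<r\le s$ is \emph{eligible for $R_e$ at stage
$s$} if
\[
  x\in\w^{[e]},\qquad \phi_e^{f_s\uh r}(x)\da=0,\qquad\text{and}\qquad
  c_s(x,r)\le 2^{-e}.
\]
Once $s\ge r$, the eligibility of $[x,r)$ depends only on $f_s\uh r$ and
$g_s(x)$.

\subsection{The Construction}

Start with $f_0$ identically zero. At stage $s$, each $R_e$ that has an
eligible interval \emph{holds} the one with least $x$ and, for that $x$,
least $r$. We call $x$ the \emph{follower} of $R_e$ at stage $s$. Let
\[
  f_{s+1}(n)=
  \begin{cases}
    f_s(n) & \text{if $n$ lies in an interval held at stage $s$,}\\
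    g_s(n) & \text{otherwise.}
  \end{cases}
\]
There are finitely many intervals to inspect at each stage, so $f_s(n)$ is
a computable function of $s$ and $n$.

\subsection{Verification}

\begin{claim}\label{cl:ce}
  The limit $f=\lim_s f_s$ exists and has c.e.\ degree.
\end{claim}

\begin{proof}
  By induction on $s$, we have $f_s\le f_{s+1}\le g_s\le g$ pointwise. So
  the limit exists, and it is Turing equivalent to the c.e.\ set
  $\{\seq{n,m}:(\exists s)\;m<f_s(n)\}$.
\end{proof}

Call an interval \emph{permanent} for $R_e$ if $R_e$ holds it at all but
finitely many stages. Each requirement has at most one permanent interval.

\begin{claim}\label{cl:perm}
  If some number is the follower of $R_e$ at infinitely many stages, then
  $R_e$ has a permanent interval.
\end{claim}

\begin{proof}
  Let $x$ be the least such number. Choose $s_0$ so that at every stage
  $s\ge s_0$ we have $f_s\uh x=f\uh x$ and $g_s(x)=g(x)$, and no $y<x$ is
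  the follower of $R_e$. Suppose that $R_e$ holds $[x,r)$ at a stage
  $s\ge s_0$. Then $f_{s+1}\uh r=f_s\uh r$, so an interval $[x,r')$ with
  $r'\le r$ is eligible at stage $s+1$ exactly if it is eligible at stage
  $s$. Since the follower at stage $s+1$ cannot be less than $x$, the
  interval held by $R_e$ at stage $s+1$ is again $[x,r)$. By induction,
  $[x,r)$ is permanent.
\end{proof}

Let $B$ be the set of left endpoints of permanent intervals. A member of
$B$ is a follower at all but finitely many stages. By
Claim~\ref{cl:perm}, any other number is a follower at only finitely many
stages. Thus $B\le_T\emptyset'$ by the limit lemma.

\begin{claim}\label{cl:dom}
  Almost every $Z\in\dom\Phi$ lies in $D_n[f(n)]$ for all but finitely
  many $n$. Hence $f$ is uniformly a.e.\ dominating.
\end{claim}

\begin{proof}
  Suppose that $n$ lies in a held interval at infinitely many stages. At
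  infinitely many of them the interval has the same left endpoint
  $x\le n$, so by Claim~\ref{cl:perm}, $n$ lies in a permanent interval.
  It follows that $f(n)=g(n)$ for every $n$ outside the permanent
  intervals.

  For each $n$, and for each $e$ such that $R_e$ has a permanent interval
  $[x_e,r_e)$, let
  \[
    U_n=D_n\smallsetminus D_n[g(n)]\qquad\text{and}\qquad
    V_e=D_{x_e}[g(x_e)]\smallsetminus D_{[x_e,r_e)}[f].
  \]
  Then $\mu(U_n)\le 2^{-n}$ by \eqref{eq:g}, and
  $\mu(V_e)=\lim_s c_s(x_e,r_e)\le 2^{-e}$. By the Borel--Cantelli lemma,
  almost every $Z\in\dom\Phi$ lies in $U_n$ for only finitely many $n$ and
  in $V_e$ for only finitely many $e$. Fix such a $Z$.

  Since $Z$ is in every $D_n$, it is in $D_n[g(n)]$ for all but finitely
  many $n$. This takes care of the numbers outside the permanent
  intervals. The $x_e$ are distinct, so for all but finitely many
  permanent intervals we also have
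  \[
    Z\in D_{x_e}[g(x_e)]\smallsetminus V_e\subseteq D_{[x_e,r_e)}[f].
  \]
  The remaining permanent intervals contain only finitely many numbers.
\end{proof}

\begin{claim}\label{cl:inc}
  $f$ does not compute $B$.
\end{claim}

\begin{proof}
  Suppose that $\phi_e^f=B$. If $R_e$ had a permanent interval $[x,r)$,
  then we would have both $x\in B$ and $\phi_e^f(x)=0$. So it has none.
  Therefore $B\cap\w^{[e]}=\emptyset$, and $\phi_e^f(x)=0$ for every
  $x\in\w^{[e]}$.

  The sets $D_x\smallsetminus D_{[x,\infty)}[f]$ decrease with $x$, and
  Claim~\ref{cl:dom} says that their intersection is null. So we can
  choose $x\in\w^{[e]}$ with
  $\mu(D_x\smallsetminus D_{[x,\infty)}[f])\le 2^{-e}$, and then $r>x$ with
  $\phi_e^{f\uh r}(x)\da=0$. At all sufficiently large stages $s$ we have
  $f_s\uh r=f\uh r$, and so
  \[
    c_s(x,r)\le\mu\big(D_x\smallsetminus D_{[x,\infty)}[f]\big)\le 2^{-e}.
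  \]
  Thus $[x,r)$ is eligible for $R_e$ at all large stages, and at each of
  them $R_e$ has a follower that is at most $x$. By Claim~\ref{cl:perm},
  $R_e$ has a permanent interval, a contradiction.
\end{proof}

Since $B\le_T\emptyset'$, Claim~\ref{cl:inc} shows that $f$ does not
compute $\emptyset'$. Together with Claims~\ref{cl:ce} and \ref{cl:dom},
this proves Theorem~\ref{thm:main}. \qed

\section{Relativization and reverse mathematics}

Fix $X\subseteq\w$, and give every functional, including $\Phi$, the extra
oracle $X$. The argument of Section~\ref{sec:proof} then applies
unchanged. It produces a function $f$ that dominates all
$(X\oplus Z)$-computable functions for almost every $Z$, such that the
degree of $X\oplus f$ is c.e.\ in $X$ and strictly below that of $X'$.

This is the form of Theorem~\ref{thm:main} that Kjos-Hanssen used to show
that the regularity of Lebesgue measure for $G_\delta$ sets does not imply
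$\mathsf{ACA}_0$ over $\mathsf{RCA}_0$ \cite[Theorem~3.1]{CGM}. The finer
separations in \cite{CGM} are derived from the forcing construction of
that paper rather than from Theorem~\ref{thm:main}, and we do not reprove
them.

\end{document}
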